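\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Generalized Hopf bifurcations without concentricity]{Generalized Hopf bifurcations of discrete dynamical systems without concentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Barge and Sanjurjo on the shape of the attractors expelled in a generalized Hopf bifurcation of a topological spine. The proof rests on an explicit homotopy inverse and needs no results on concentric manifolds. It also shows that the concentric rigidity hypothesis of the theorem can be deleted in every dimension.
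\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

This paper is concerned with the attractors that appear near an invariant compactum when it changes from attracting to repelling. Throughout, $f_\lambda:M\longrightarrow M$, $\lambda\in[0,1]$, is a family of homeomorphisms such that $(x,\lambda)\mapsto f_\lambda(x)$ is continuous. Except in Section~\ref{sec:gen}, $M$ is an $n$-manifold.

\begin{definition}
A compactum $K\subset M$ undergoes a \emph{Hopf bifurcation} if it is an attractor of $f_0$ and a repeller of each $f_\lambda$ with $\lambda>0$.
\end{definition}

For flows, the shape of the attractors created in such a bifurcation was studied by Sanjurjo \cite{San}. Barge, Giraldo and Sanjurjo \cite{BGS} treated fixed points of planar homeomorphisms. Barge and Sanjurjo \cite{BS} then considered the case in which $K$ is a \emph{topological spine} of a compact $n$-manifold with boundary $N\subset M$. This means that $K\subset{\rm int}(N)$ and that $N\setminus K$ is homeomorphic to $\partial N\times[0,+\infty)$. They proved that the expelled attractors have the shape of $\partial N$, provided that $N$ has the \emph{concentric rigidity property} (recalled in Example~\ref{ex}). They verified this property for balls, by the Schoenflies and annulus theorems, and for $n=2,3$. More recently, Barge and S\'anchez-Gabites \cite{BSG} computed the \v Cech cohomology of the expelled attractors for an arbitrary $K$, and their shape in the case of semiflows. A key tool in their work is a continuation theorem for basins of attraction, based on the Edwards--Kirby isotopy extension theorem.

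We prove the following statement. It is the Main Theorem of \cite{BS} with the rigidity hypothesis omitted.

\begin{maintheorem}
Let $K$ be a compactum in the $n$-manifold $M$ such that
\begin{enumerate}
\item $K$ is a topological spine of a compact $n$-manifold with boundary $N\subset M$, and
\item $K$ undergoes a Hopf bifurcation.
\end{enumerate}
Then there is $\lambda_0>0$ such that each $f_\lambda$ with $0<\lambda<\lambda_0$ has an attractor $K_\lambda$, disjoint from $K$, with the Borsuk homotopy type (shape) of $\partial N$. Moreover, $K_\lambda$ converges upper semicontinuously to $K$: any given neighborhood of $K$ contains $K_\lambda$ for all small $\lambda>0$.
\end{maintheorem}

As in \cite{BS}, the attractor $K_\lambda$ is the intersection of the sets $g^i(A)$, where $A\cong\partial N\times[0,1]$ surrounds $K$ and $g$ is a power of $f_\lambda$. It is well known that in this situation it suffices to show that $g(A)\hookrightarrow A$ is a homotopy equivalence; see \cite[Section~2]{SG} or \cite[Section~2]{BGS}. In \cite{BS} this is achieved by proving that the region between $A$ and $g(A)$ is a product, which is where rigidity is needed. We never look at that region. Instead we use that a self-map of $N\setminus K$ is determined up to homotopy by its values near $K$, and that near $K$ the map $g$ has an inverse. We also check directly that $K_\lambda$ is an attractor, so the filtration pairs and the attractor--repeller decomposition used in \cite{BS} are not required.

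\subsection{Preliminaries}

\subsubsection{Attractors}
We write $\mathring{Y}$ for the interior of $Y$ in $M$. Let $f$ be a homeomorphism of $M$ and $K$ a compactum with $f(K)=K$. A set $U$ is \emph{attracted} by $K$ if, for each neighborhood $V$ of $K$, we have $f^m(U)\subset V$ for all large $m$. We call $K$ an \emph{attractor} if it attracts some neighborhood of itself, and a \emph{repeller} if it is an attractor of $f^{-1}$. These are the usual notions, and they agree with those of \cite{BS}.

\subsubsection{Borsuk's homotopy theory}
A map $X\longrightarrow Y$ between compacta is a \emph{shape equivalence} if and only if it induces a bijection $[Y,Q]\longrightarrow[X,Q]$ of sets of homotopy classes for every ANR $Q$ \cite[Chapter~I]{MS}. In particular, homotopy equivalences are shape equivalences. We need one standard consequence of this description, also used in \cite{BS}, and we include its proof.

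\begin{proposition}\label{prop:nested}
Let $A_0\supset A_1\supset\cdots$ be metric compacta with intersection $C$. If every inclusion $A_i\hookrightarrow A_0$ is a homotopy equivalence, then $C\hookrightarrow A_0$ is a shape equivalence.
\end{proposition}

\begin{proof}
Let $Q$ be an ANR. A map $C\longrightarrow Q$ extends to a neighborhood of $C$ in $A_0$, hence to some $A_i$. If two maps $A_0\longrightarrow Q$ are homotopic on $C$, the resulting map on $(A_0\times\{0,1\})\cup(C\times[0,1])$ extends to a neighborhood, so they are homotopic on some $A_i$. Since each restriction $[A_0,Q]\longrightarrow[A_i,Q]$ is bijective, so is $[A_0,Q]\longrightarrow[C,Q]$.
\end{proof}

\subsection{Outline of the paper}
Section~\ref{sec:spines} constructs the homotopy inverse (Proposition~\ref{prop:key}). Section~\ref{sec:app} gives two applications and an example in which rigidity fails. The Main Theorem is proved in Section~\ref{sec:proof}, using only Proposition~\ref{prop:nested} and Section~\ref{sec:spines}. In Section~\ref{sec:gen} we observe that the phase space need not be a manifold.

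\section{Topological spines}\label{sec:spines}

We isolate the only feature of spines that will be used.

\begin{definition}
Let $P$ be a compactum. A \emph{$P$-neighborhood} of a compactum $K\subset M$ is a compact neighborhood $N$ of $K$ together with a homeomorphism of $E=N\setminus K$ onto $P\times[0,+\infty)$.
\end{definition}

If $K$ is a topological spine of $N$, then $N$ is a $\partial N$-neighborhood of $K$, because ${\rm int}(N)$ is open in $M$.

Given a $P$-neighborhood $N$, we identify $E$ with $P\times[0,+\infty)$ and put
\[
E_t=P\times[t,+\infty),\qquad N_t=K\cup E_t\qquad(t\geq0).
\]
The set $N\setminus N_t=P\times[0,t)$ is open in $N$ and lies in the compact set $P\times[0,t]$, which misses $K$. So $N_t$ is again a $P$-neighborhood of $K$. If $V$ is an open neighborhood of $K$, then $N\setminus V$ is a compact subset of $E$, and hence $N_t\subset V$ for large $t$. Thus \emph{the sets $N_t$ form a basis of neighborhoods of $K$}.

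\begin{proposition}\label{prop:key}
Let $N$ be a $P$-neighborhood of $K$, and let $g$ be a homeomorphism of $M$ with $g(K)=K$ and $g(N)\subset N$. Then $g|_E:E\longrightarrow E$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Define $r_t:E\longrightarrow E$ by $r_t(p,a)=(p,\max\{a,t\})$. This map retracts $E$ onto $E_t$ and is homotopic to $r_0={\rm id}_E$.

Since $g$ is a homeomorphism preserving $K$, we can choose $t$ with $N_t\subset g(N)$, and then $s$ with $g(N_s)\subset N_t$. The first inclusion shows that
\[
h=g^{-1}\circ r_t
\]
maps $E$ into $E$. The second shows that $h\circ g$ is the identity on $E_s$. Therefore, as self-maps of $E$,
\[
g\circ h=r_t\simeq{\rm id}_E,\qquad h\circ g\simeq h\circ g\circ r_s=r_s\simeq{\rm id}_E.\qedhere
\]
\end{proof}

\begin{remark}
Comparing two interlaced families of product neighborhoods is a classical idea. It underlies the uniqueness of open mapping cylinder neighborhoods; see Kwun and Raymond \cite{KR} and \cite[Theorem~3.4]{CKS}. Proposition~\ref{prop:key} is an easy homotopical form of it. Our contribution is the observation that this form can replace concentricity in the bifurcation problem.
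\end{remark}

\section{Applications of the Main Theorem}\label{sec:app}

\subsection{Hopf bifurcations of fixed points}

The following result of \cite{BS} no longer depends on the Schoenflies and annulus theorems.

\begin{theorem}
If a fixed point in an $n$-manifold undergoes a Hopf bifurcation, it expels attractors $K_\lambda$ with the shape of $S^{n-1}$.
\end{theorem}

\begin{proof}
The point is a topological spine of a closed coordinate ball centered at it, so the Main Theorem applies.
\end{proof}

\subsection{Hopf bifurcations of submanifolds}

In the next result the dimension is arbitrary, and the maps $f_\lambda$ need not be differentiable.

\begin{theorem}
Let $K$ be a closed smooth submanifold of positive codimension in a smooth manifold. If $K$ undergoes a Hopf bifurcation, it expels attractors $K_\lambda$ with the shape of the total space of its normal sphere bundle.
\end{theorem}

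\begin{proof}
Apply the Main Theorem to a closed tubular neighborhood of $K$.
\end{proof}

Tubular neighborhoods need not be rigid, as we now show. This example is not used elsewhere.

\begin{example}\label{ex}
A compact $n$-manifold $N'\subset{\rm int}(N)$ is \emph{concentric} with $N$ if $N\setminus{\rm int}(N')\cong\partial N\times[0,1]$. The concentric rigidity property of $N$ concerns compact $n$-manifolds $N''\subset{\rm int}(N')$ and $N'\subset{\rm int}(N)$ such that $N''$ is concentric with $N$ and $\partial N'$ is a bicollared copy of $\partial N$. It demands that $N'$ always be concentric with both $N''$ and $N$.

Let $L$ be a $3$-dimensional lens space with fundamental group $\mathbb{Z}/5$. Put $N''=L\times D^4$ and $P=\partial N''$. We use the following facts from \cite[\S\S6, 10, 11]{Mil}. The Whitehead group of $\mathbb{Z}/5$ is infinite cyclic, and conjugation acts trivially on it. There is a smooth $h$-cobordism on $P$ with torsion $\tau\neq0$. Since $P$ is orientable of dimension $6$, its double $W$ is an $h$-cobordism from $P$ to $P$ with torsion $\tau+\bar\tau=2\tau\neq0$. Finally, there is an $h$-cobordism $W'$ with $W\cup W'\cong P\times[0,1]$.

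Set $N'=N''\cup W$ and $N=N'\cup W'\cong L\times D^4$. Then $N''$ is concentric with $N$, and $\partial N'$ is a bicollared copy of $P$. However, $W$ is not homeomorphic to $P\times[0,1]$, because Whitehead torsion is a topological invariant \cite{Ch}. So $L\times D^4$ does not have the concentric rigidity property.
\end{example}

\section{Proof of the Main Theorem}\label{sec:proof}

Put $P=\partial N$. After replacing $N$ by some $N_t$, we may assume that $N$ is a $P$-neighborhood attracted by $K$ under $f_0$. Choose $k\geq1$ with $f_0^m(N)\subset\mathring{N}$ for all $m\geq k$. Since $N$ is compact, there is $\lambda_0>0$ such that
\begin{equation}\label{eq:N}
f_\lambda^m(N)\subset\mathring{N}
\end{equation}
whenever $\lambda<\lambda_0$ and $k\leq m<2k$. Every integer $m\geq k$ is a sum of integers in this range, so \eqref{eq:N} holds for all $m\geq k$.

\medskip
\noindent\emph{The attractor.} Fix $0<\lambda<\lambda_0$ and write $f=f_\lambda$. Since $K$ is a repeller, it attracts some $N_T$, with $T>0$, under $f^{-1}$. The compactum $A=P\times[0,T]$ misses $K$. Hence for all large $m$ it misses $f^{-m}(N_T)$; that is, $f^m(A)$ misses $N_T$. Together with \eqref{eq:N}, this gives $j\geq k$ such that
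\begin{equation}\label{eq:A}
f^m(A)\subset\mathring{N}\setminus N_T\subset\mathring{A}\qquad\text{for all }m\geq j.
\end{equation}
Define
\[
g=f^j,\qquad A_i=g^i(A),\qquad K_\lambda=\bigcap_{i\geq0}A_i.
\]
By \eqref{eq:A}, the compacta $A_i$ decrease, $A$ is a neighborhood of $K_\lambda$, and
\[
f^m(A)=g^i\bigl(f^{m-ij}(A)\bigr)\subset A_i\qquad\text{for all }m\geq(i+1)j.
\]
Taking $m=(i+2)j\pm1$ gives $f^{\pm1}(A_{i+2})\subset A_i$, so $f(K_\lambda)=K_\lambda$. Every neighborhood of $K_\lambda$ contains some $A_i$, so the same formula shows that $K_\lambda$ attracts $A$. Thus $K_\lambda$ is an attractor of $f_\lambda$, and it is disjoint from $K$.

\medskip
\noindent\emph{Its shape.} We have $g(K)=K$ and, by \eqref{eq:N}, $g(N)\subset N$. So $g|_E:E\longrightarrow E$ is a homotopy equivalence by Proposition~\ref{prop:key}. Since $A$ is a deformation retract of $E$ and $g(A)\subset A$, the map $g|_A:A\longrightarrow A$ is a homotopy equivalence as well. Its $i$-th power is the homeomorphism $g^i:A\longrightarrow A_i$ followed by the inclusion $A_i\hookrightarrow A$. Hence this inclusion is a homotopy equivalence. By Proposition~\ref{prop:nested}, $K_\lambda$ has the shape of $A=P\times[0,T]$, which is the shape of $P$.

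\medskip
\noindent\emph{Convergence.} Let $V$ be an open neighborhood of $K$, and choose $m$ with $f_0^m(N)\subset V$. By compactness of $N$, for all small $\lambda>0$ we have
\[
K_\lambda=f_\lambda^m(K_\lambda)\subset f_\lambda^m(N)\subset V.
\]
This completes the proof.\qed

\section{A generalization: phase spaces that are not manifolds}\label{sec:gen}

The definitions of attractor, Hopf bifurcation and $P$-neighborhood make sense in any locally compact metric space.

\begin{theorem}
Let $M$ be a locally compact metric space and $P$ a compactum. Suppose that a compactum $K\subset M$ has a $P$-neighborhood and undergoes a Hopf bifurcation. Then for all small $\lambda>0$ there is an attractor $K_\lambda$ of $f_\lambda$ with the shape of $P$, and $K_\lambda$ converges upper semicontinuously to $K$ as $\lambda\to0$.
\end{theorem}

\begin{proof}
In Sections~\ref{sec:spines} and~\ref{sec:proof}, the manifold structure served only to show that $N$ is a $\partial N$-neighborhood of $K$. The rest of the argument applies unchanged.
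\end{proof}

For instance, if a fixed point of a locally finite polyhedron undergoes a Hopf bifurcation, it expels attractors with the shape of its link.

\end{document}
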